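\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assump}[thm]{Assumption}

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\EG}{\mathbf{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{On the minimax regret of smoothed online learning
with an unknown base measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\footnotesize
We study online classification over $T$ rounds with a class of VC
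dimension~$d$, when each instance has conditional density at most
$1/\sigma$ with respect to an unknown measure. The minimax regret was
known to lie between $\sqrt{dT/\sigma}$ and
$\sqrt{dT/\sigma}\,\ln^{5/2}T$, up to constants. We prove an upper bound
of order $\sqrt{(dT/\sigma)\ln(eT/d)}$, and a matching lower bound for
$\sigma\le 1/2$ and $12d/\sigma^2\le T\le e^d$. The rate
$\sqrt{dT/\sigma}$ is unattainable even for thresholds, but we show that
it is attained, with no logarithmic factor, in the realizable case.
\end{abstract}

\section{Introduction}
\label{s_intro}
Our aim is to find how much a sequential classifier must lose when its
data are smooth with respect to a measure that it does not know. The two
extreme models of the data are classical. With i.i.d.\ data, learning is
governed by the VC dimension~$d$ of the class of classifiers. With
arbitrary data it is governed by the Littlestone
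dimension~\cite{L88,BPS}, which is infinite already for thresholds on an
interval. The \emph{smoothed} model of~\cite{RST} lies in between: given
the past, each instance has density at most $1/\sigma$ with respect to a
fixed \emph{base measure}~$\mu$, and the labels are arbitrary. A learner
who knows~$\mu$ can achieve regret $\sqrt{dT}$ in~$T$ rounds, up to
factors logarithmic in~$T$ and~$1/\sigma$; see~\cite{HRS,BDGR}.

An informal example shows what changes when~$\mu$ is unknown. Take the
class of thresholds, and let~$\mu$ have~$m$ atoms of mass $1/(2m)$, the
rest of the mass being on an irrelevant point. The adversary devotes
$T/m$ rounds to each atom in turn. In each of these rounds it shows the
atom with probability $1/(2\sigma m)$, with a random label. An atom then
receives about $T/(\sigma m^2)$ labels, so its majority label has an
advantage of order $m^{-1}\sqrt{T/\sigma}$. If the labels are drawn
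beforehand and the atoms are placed as in a binary search, one threshold
agrees with all the majorities, while the learner can only guess. The
regret is of order $\sqrt{T/\sigma}$.

The answer does not depend on~$m$: all the scales between $m=1/\sigma$
and $m=\sqrt{T/\sigma}$ are equally good for the adversary. There are
about $\ln(\sigma T)$ dyadic scales in this range. Can the adversary
profit from all of them at once, without paying in mass, in time or in
VC dimension?

The known bounds leave room for either answer. Block, Rakhlin and
Shetty~\cite{BRS} analysed empirical risk minimization for well-specified
labels. Blanchard~\cite{B} asked for the optimal guarantee with arbitrary
labels, and found it up to logarithmic factors: in the worst case over
classes of VC dimension~$d$, the minimax regret is between
\begin{equation}
\label{known}
 \min\Big\{\frac1{12}\sqrt{\frac{dT(1-\sigma)}{\sigma}},\frac T{24}\Big\}
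 \qquad\text{and}\qquad
 C\sqrt{\frac{dT}{\sigma}}\,\ln^{5/2}T .
\end{equation}
The lower bound, which according to~\cite{B} was obtained concurrently by
the authors of~\cite{BRS}, holds already for realizable labels. Recent
papers extend the theory to oracle-efficient learners~\cite{VBRS}, at the
price of a factor~$\sqrt d$, to regression~\cite{CY}, and to the
logarithmic loss~\cite{LR}. We know of no earlier lower bound for
classification that exceeds $\sqrt{dT/\sigma}$.

We show that the scales can indeed be combined, and that the optimal
logarithmic factor in~\eqref{known} is $\sqrt{\ln T}$. For realizable
labels, in contrast, we show that no logarithm is needed. The proofs rest
on three ideas.
\begin{itemize}
\item A smooth sequence contains a small subsample, hidden from the
learner, that behaves like an i.i.d.\ sample from~$\mu$ on the region
explored so far. Our learner does not look for it. It adapts the amount of
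noise placed on \emph{every} past point so that its total future
uncertainty about that point is small.
\item The adversary can use the same atoms at all scales. It runs one
contest between two classifiers per scale, and encodes the results in the
locations of later atoms. Only the unfinished contests contribute to the
VC dimension.
\item In the realizable case the learner remembers its mistakes but
forgets their order. This can be done so that very few orderings of a
given set are possible sequences of mistakes.
\end{itemize}

\section{Notations and results}
\label{s_results}
Let $\X$ be a standard Borel space, and let $d,T\ge1$ be integers.

\begin{assump}
\label{a_class}
$\HH$ is a nonempty countable class of measurable functions
$\X\to\{-1,1\}$, of VC dimension at most~$d$.
\end{assump}

Countability only serves to avoid questions of measurability. An
\emph{adversary} is a sequence $(X_t,Y_t)_{t\le T}$ with values in
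$\X\times\{-1,1\}$, adapted to a filtration $(\F_t)$. For
$\sigma\in(0,1]$, we call it \emph{$\sigma$-smooth} if it satisfies

\begin{assump}
\label{a_smooth}
There is a probability measure~$\mu$ on~$\X$ such that, for every~$t$,
the law of~$X_t$ given~$\F_{t-1}$ has a density $p_t\le1/\sigma$ with
respect to~$\mu$.
\end{assump}

A \emph{learner} is a measurable rule that computes $u_t\in[-1,1]$ from
$(X_s,Y_s)_{s<t}$ and~$X_t$, without knowing~$\mu$. It predicts~$1$ with
probability $(1+u_t)/2$, so that it errs with probability
$(1-Y_tu_t)/2$. The filtration may include the past predictions. The
\emph{regret} and the \emph{minimax regret} are
\[
 \Reg=\frac12\Big(\max_{h\in\HH}\sum_{t=1}^TY_th(X_t)
 -\sum_{t=1}^TY_tu_t\Big),
 \qquad
 \RR(\HH,T,\sigma)=\inf\sup\IE[\Reg],
\]
with the infimum over learners and the supremum over $\sigma$-smooth
adversaries. Our upper bound is

\begin{thm}
\label{t_upper}
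Under Assumption~\ref{a_class}, for all $T\ge d$ and $\sigma\in(0,1]$,
\[
 \RR(\HH,T,\sigma)\le C_1\sqrt{\frac{dT}{\sigma}\ln\frac{eT}{d}},
\]
where $C_1$ is a universal constant.
\end{thm}

The learner need not know~$\sigma$; see the end of Section~\ref{s_upper}.
In the opposite direction we have

\begin{thm}
\label{t_lower}
There is a universal constant $C_2>0$ with the following property. For
all $d\ge2$, $\sigma\in(0,\frac12]$ and $T\ge24d/\sigma$, some
class~$\HH$ satisfying Assumption~\ref{a_class} has
\[
 \RR(\HH,T,\sigma)\ge
 C_2\sqrt{\frac{dT}{\sigma}\min\Big\{d,\ln\frac{\sigma T}{d}\Big\}}.
\]
\end{thm}

If $\sigma\le\frac12$ and $12d/\sigma^2\le T\le e^d$, then
Theorem~\ref{t_lower} applies, and both terms in the minimum are at least
$\frac12\ln(eT/d)$. This gives

\begin{cor}
\label{c_main}
For $\sigma\in(0,\frac12]$ and $12d/\sigma^2\le T\le e^d$,
\[
 \frac{C_2}{\sqrt2}\sqrt{\frac{dT}{\sigma}\ln\frac{eT}{d}}
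 \le\sup_{\HH}\RR(\HH,T,\sigma)
 \le C_1\sqrt{\frac{dT}{\sigma}\ln\frac{eT}{d}},
\]
where the supremum is over all $(\X,\HH)$ satisfying
Assumption~\ref{a_class}.
\end{cor}

In particular, the exponent $5/2$ in~\eqref{known} can be replaced by
$1/2$, and by nothing smaller. One might still hope for the rate
$\sqrt{T/\sigma}$ when the class is fixed and $T\to\infty$. This fails in
the simplest case. Let $\HH_{\rm thr}$ consist of the functions
$2\cdot\ind\{x\le\vartheta\}-1$ on $[0,1]$, with~$\vartheta$ rational.

\begin{thm}
\label{t_thr}
There is a universal constant $C_3>0$ such that, for all
$\sigma\in(0,\frac12]$ and $T\ge16/\sigma$,
\[
 \RR(\HH_{\rm thr},T,\sigma)\ge C_3\sqrt{\frac T\sigma\ln\ln(\sigma T)}.
\]
\end{thm}

We stress that our bounds do not determine the order of the regret when
$d$ is much smaller than $\ln T$, or when $\ln(\sigma T/d)$ is much
smaller than $\ln(1/\sigma)$. For thresholds and fixed~$\sigma$, the extra
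factor lies between $\sqrt{\ln\ln T}$ and $\sqrt{\ln T}$.

Finally, call an adversary \emph{realizable} if almost surely there is
$h\in\HH$ with $Y_t=h(X_t)$ for all~$t$. The regret then counts the
mistakes of the learner.

\begin{thm}
\label{t_real}
Under Assumption~\ref{a_class}, there is a deterministic learner, which
uses neither $T$ nor~$\sigma$, whose number~$M$ of mistakes against any
realizable $\sigma$-smooth adversary satisfies
\[
 \IP[M\ge n]\le\frac{(2dT/\sigma)^n}{(n!)^2}\quad\text{for all }n\ge1,
 \qquad
 \IE[M]\le 2e\sqrt{\frac{dT}\sigma}+1 .
\]
\end{thm}

This matches the lower bound in~\eqref{known} for all~$d$,
$\sigma\le\frac12$ and $T\ge d/\sigma$. So, in the range of
Corollary~\ref{c_main}, arbitrary labels cost a factor of order
$\sqrt{\ln(eT/d)}$ more than realizable ones.

Section~\ref{s_iid} compares a smooth sequence with an i.i.d.\ sample.
Section~\ref{s_learner} constructs the learner and bounds its regret
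pathwise, and Section~\ref{s_upper} deduces Theorem~\ref{t_upper}.
Section~\ref{s_adv} gives a general construction of adversaries, which is
used in Sections~\ref{s_lower} and~\ref{s_thr} to prove
Theorems~\ref{t_lower} and~\ref{t_thr}. Section~\ref{s_real}, which is
independent of the others, contains the proof of Theorem~\ref{t_real}.

All constants are positive and universal. Those written $C_i$ keep their
value throughout, and those written $c_i$ keep it within one proof.

\section{Comparison with an i.i.d.\ sample}
\label{s_iid}
In Sections~\ref{s_iid}--\ref{s_upper} we suppose that
Assumptions~\ref{a_class} and~\ref{a_smooth} hold and that $T\ge d$. The
restriction of a function to a finite set is called its \emph{trace}. We
use four standard facts; see~\cite{H95} for (F2) and~\cite{VW} for the
others.
\begin{itemize}
\item[(F1)] (Sauer's lemma.) For $n\ge d$, the class $\HH$ has at most
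$(en/d)^d$ traces on any set of at most~$n$ points.
\item[(F2)] (Haussler's bound.) For any probability measure~$\nu$ and
$\delta\in(0,1]$ there is $\HH'\subset\HH$ with
$|\HH'|\le e(d+1)(2e/\delta)^d$, such that every $h\in\HH$ satisfies
$\nu(h\ne\bar h)\le\delta$ for some $\bar h\in\HH'$.
\item[(F3)] (Dudley's entropy bound combined with (F2).) For independent
standard Gaussian variables~$\xi_s$, any points~$x_s$ and any
$\theta\in\mathbb{R}^n$,
\[
 \IE\max_{h\in\HH}\sum_{s=1}^n\theta_s\xi_sh(x_s)
 \le C_4\sqrt d\,\|\theta\|_2 .
\]
\item[(F4)] The expected maximum of~$N$ linear forms in independent
standard Gaussians, or in independent uniform signs, each of variance at
most~$v$, is at most $\sqrt{2v\ln N}$.
\end{itemize}

The first lemma is a version of the coupling lemma of~\cite{HRS,BDGR}.
There, each round has its own supply of independent points. Here all the
rounds share one supply, as in the soft local time method of~\cite{PT}.

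\begin{lem}
\label{l_embed}
Let $n=\lceil T/\sigma\rceil$ and let $Z_1,Z_2,\dots$ be i.i.d.\ with
law~$\mu$. For any countable family of measurable functions
$g:\X\to[0,1]$,
\[
 \IE\sup_g\sum_{t=1}^Tg(X_t)\le2\,\IE\sup_g\sum_{i=1}^ng(Z_i).
\]
\end{lem}

\begin{proof}
Only the law of $(X_t)$ matters, and smoothness is preserved on passing to
its natural filtration. So we may assume that $p_t$ is determined by
$X_1,\dots,X_{t-1}$. Let $U_i$ be independent uniform variables on
$[0,1]$, independent of the~$Z_i$. Put $N_0=0$ and, recursively,
\[
 N_t=\min\{i>N_{t-1}:U_i\le\sigma p_t(Z_i)\},\qquad X_t=Z_{N_t}.
\]
This sequence has the right law, and $\IE N_T=T/\sigma$. Cut the sequence
$(Z_i,U_i)$ into batches of length~$n$. The number $\lceil N_T/n\rceil$ of
batches used is a stopping time for the batches, with mean at most~$2$.
The supremum on the left is at most the sum of the suprema over the
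batches used, so Wald's identity completes the proof.
\end{proof}

Define
\[
 \D=\big\{\ind\{h\ne h'\}:h,h'\in\HH\big\},\qquad
 r=d\ln\frac{eT}{\sigma d}.
\]
We need a weighted, two-sided form of the norm comparison theorem
of~\cite{BRS}.

\begin{prop}
\label{p_compare}
For $t\le T$, let $w_t:\X\to\{0,1\}$ be a random function, jointly
measurable with respect to~$\F_{t-1}$ and the Borel sets of~$\X$. Put
\[
 A(f)=\sum_{t=1}^Tw_t(X_t)f(X_t),\qquad
 B(f)=\sum_{t=1}^T\int w_tfp_t\,d\mu .
\]
Then
\[
 \IE\sup_{f\in\D}\big(A(f)-2B(f)\big)\le C_5r,\qquad
 \IE\sup_{f\in\D}\big(B(f)-2A(f)\big)\le C_5r .
\]
\end{prop}

\begin{proof}
A Bernoulli variable~$\zeta$ of mean~$q$ satisfies $\IE2^\zeta\le e^q$ and
$\IE2^{-\zeta}\le e^{-q/2}$. Conditioning successively, we get for each
fixed $f\in\D$
\[
 \IE e^{A(f)\ln2-B(f)}\le1,\qquad \IE e^{B(f)/2-A(f)\ln2}\le1 .
\]
As $\frac12\le\ln2\le1$, the variables $e^{(A(f)-2B(f))/2}$ and
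$e^{(B(f)-2A(f))/2}$ also have mean at most~$1$. By Jensen's inequality,
both expected suprema, when restricted to a fixed set of~$N$ functions,
are at most $2\ln N$.

Apply (F2) with $\nu=\mu$ and $\delta=\sigma d/T$. The functions
$\bar f=\ind\{\bar h\ne\bar h'\}$ form a fixed set whose cardinality has
logarithm at most $c_1r$. Let $g_h=\ind\{h\ne\bar h\}$. For
$f=\ind\{h\ne h'\}$ we have $|f-\bar f|\le g_h+g_{h'}$. Replacing $f$
by~$\bar f$ therefore changes $A-2B$ and $B-2A$ by at most
$4\sup_h(A(g_h)+B(g_h))$. Here $B(g_h)\le T\delta/\sigma=d$. By
Lemma~\ref{l_embed},
\[
 \IE\sup_hA(g_h)\le2Q,\qquad\text{where}\quad
 Q=\IE\sup_h\sum_{i=1}^ng_h(Z_i).
\]
The functions~$g_h$ have at most $(en/d)^{2d}$ traces on~$n$ points.
Symmetrization, (F4) and Jensen's inequality give
\[
 Q\le n\delta+2\sqrt{4d\ln(en/d)\,Q}\le n\delta+\frac Q2+8d\ln\frac{en}d .
\]
Since $n\le2T/\sigma$, we obtain $Q\le c_2r$.
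\end{proof}

\section{The learner}
\label{s_learner}
Refreshing a finite set of representatives at the end of each block of
rounds is taken from~\cite{B}. Gaussian smoothing of a potential is a
standard device~\cite{ALST}; for perturbation methods in the smoothed
model, see~\cite{BDGR,VBRS}. The additional ingredient here is the
update~\eqref{update} of the noise levels.

\subsection{Construction}
Fix an integer $b\in[1,T]$ and $\eps\in(0,1]$, and write
$\Lambda=\ln(eT/d)$. Let $J=\lceil T/b\rceil$, $t_j=\min\{jb,T\}$, and
\[
 \TT_j=\{t_j+1,\dots,t_{j+1}\},\qquad 0\le j<J.
\]
Enumerate~$\HH$. For $0\le j\le J$, let $\HH_j$ consist of the first
function with each possible trace on $\{X_1,\dots,X_{t_j}\}$. Then
$|\HH_0|=1$, and $\ln|\HH_j|\le d\Lambda$ by (F1).

Let $\xi_1,\dots,\xi_T$ be independent standard Gaussians. The symbol
$\EG$ denotes integration over them only, the data being fixed. For a
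finite $G\subset\HH$ and $a\in\mathbb{R}^t$, define
\begin{equation}
\label{potential}
 \Phi_t(G,a)=\EG\ln\sum_{h\in G}
 \exp\Big(\sum_{s=1}^t(Y_s+a_s\xi_s)h(X_s)\Big).
\end{equation}

Before round $t\in\TT_j$ the learner holds a vector of noise levels
$a^t\in[1,\infty)^{t-1}$. Let $\langle\cdot\rangle_t$ be the average over
$h\in\HH_j$ with weights proportional to the exponentials in
$\Phi_{t-1}(\HH_j,a^t)$; these weights depend on
$\xi_1,\dots,\xi_{t-1}$. The prediction, and the \emph{uncertainty} at a
point~$x$, are
\[
 u_t=\EG\langle h(X_t)\rangle_t,\qquad
 v_t(x)=\EG\big[1-\langle h(x)\rangle_t^2\big]\in[0,1].
\]
After the round, the learner sets
\begin{equation}
\label{update}
 a^{t+1}_s=
 \begin{cases}
 a^t_s\big(1+\eps v_t(X_s)\big),& s\le t_j,\\
 1,& t_j<s\le t.
 \end{cases}
\end{equation}
The function $v_t$ is determined by the first $t-1$ rounds. Two
independent signs of mean~$y$ differ with probability $(1-y^2)/2$, so
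\begin{equation}
\label{hull}
 v_t/2\ \text{ belongs to the convex hull of }\D .
\end{equation}

\subsection{Pathwise estimates}
The results of this subsection hold for every sequence of data.

\begin{lem}
\label{l_noise}
For $t\in\TT_j$, the vector $\theta^t=(a^t_sv_t(X_s))_{s\le t_j}$
satisfies $\|\theta^t\|_2\le C_4\sqrt d$. Moreover, for every $s\le T$,
\begin{equation}
\label{budget}
 \sum_{j<J:\ t_j\ge s}\ \sum_{t\in\TT_j}v_t(X_s)
 \le\frac2\eps\ln(1+\eps T).
\end{equation}
\end{lem}

\begin{proof}
The derivative of $\langle h(X_s)\rangle_t$ with respect to~$\xi_s$ is
$a^t_s(1-\langle h(X_s)\rangle_t^2)$. Gaussian integration by parts gives
\begin{equation}
\label{ibp}
 \theta^t_s=\EG\big[\xi_s\langle h(X_s)\rangle_t\big].
\end{equation}
Hence, by (F3),
\[
 \|\theta^t\|_2^2
 =\EG\Big\langle\sum_{s\le t_j}\theta^t_s\xi_sh(X_s)\Big\rangle_t
 \le C_4\sqrt d\,\|\theta^t\|_2,
\]
which is the first claim. Also, \eqref{ibp} shows that $\theta^t_s\le1$.
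A noise level thus grows by at most~$\eps$ per round, and
$a^{T+1}_s\le1+\eps T$. On the other hand, $a^{T+1}_s$ is the product of
$1+\eps v_t(X_s)$ over the rounds appearing in~\eqref{budget}. Take
logarithms and use $\ln(1+z)\ge z/2$ for $z\in[0,1]$.
\end{proof}

Let $D_j$ be the largest number of disagreements in the block~$\TT_j$
between two functions that agree before it:
\[
 D_j=\max\Big\{\sum_{t\in\TT_j}f(X_t):\
 f\in\D,\ f(X_s)=0\text{ for all }s\le t_j\Big\}.
\]

\begin{prop}
\label{p_path}
The regret of the learner satisfies
\[
 2\,\Reg\le C_6\sum_{t=1}^Tv_t(X_t)+C_4^2\,\eps dT
 +3\sum_{j<J}(d\Lambda+D_j).
\]
\end{prop}

\begin{proof}
The potential starts at $\Phi_0(\HH_0,a^1)=0$. Keeping one term
in~\eqref{potential}, we see that
\[
 \Phi_T(\HH_J,a^{T+1})\ge\max_{h\in\HH}\sum_{t=1}^TY_th(X_t).
\]
We pass from the first value to the last by steps of three kinds.

\emph{Adding a point.} Let $t\in\TT_j$ and $z=Y_t+\xi_t$. Apply the
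inequality $e^y\le1+y+\frac12y^2e^{|y|}$ to
$y=z(h(X_t)-\langle h(X_t)\rangle_t)$ to get
\[
 \ln\big\langle e^{zh(X_t)}\big\rangle_t\le z\langle h(X_t)\rangle_t
 +\tfrac12z^2e^{2|z|}\big(1-\langle h(X_t)\rangle_t^2\big).
\]
The weights do not depend on~$\xi_t$, and so
\[
 \Phi_t(\HH_j,(a^t,1))-\Phi_{t-1}(\HH_j,a^t)
 =\EG\ln\big\langle e^{zh(X_t)}\big\rangle_t\le Y_tu_t+C_6v_t(X_t).
\]

\emph{Increasing the noise.} By~\eqref{update}, (F3) and
Lemma~\ref{l_noise},
\[
 \Phi_t(\HH_j,a^{t+1})-\Phi_t(\HH_j,(a^t,1))
 \le\EG\max_{h\in\HH}\sum_{s\le t_j}\eps\theta^t_s\xi_sh(X_s)
 \le C_4^2\,\eps d .
\]

\emph{Refreshing the representatives.} Let $t=t_{j+1}$. For
$h\in\HH_{j+1}$, let $\tilde h\in\HH_j$ agree with~$h$ on
$X_1,\dots,X_{t_j}$. Since $a^{t+1}_s=1$ for $s\in\TT_j$, the exponents of
$h$ and~$\tilde h$ in~\eqref{potential} differ by
\[
 \sum_{s\in\TT_j}(Y_s+\xi_s)\big(h(X_s)-\tilde h(X_s)\big).
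\]
This is a Gaussian variable with mean at most $2D_j$ and variance at most
$4D_j$. Bounding the sum over $\HH_{j+1}$ by $|\HH_{j+1}|$ times its
largest term and using (F4), we obtain
\[
 \Phi_t(\HH_{j+1},a^{t+1})-\Phi_t(\HH_j,a^{t+1})
 \le d\Lambda+2D_j+\sqrt{8D_jd\Lambda}\le3(d\Lambda+D_j).
\]
Summing over all the steps proves the proposition.
\end{proof}

\section{Proof of Theorem~\ref{t_upper}}
\label{s_upper}
Since $\Reg\le T$, we may assume that $T\ge d\Lambda/\sigma$. Then
$1/\sigma\le T/d$, so $r\le2d\Lambda$. We run the learner with
\[
 b=\big\lceil\sqrt{\sigma dT\Lambda}\,\big\rceil\in[1,T],\qquad
 \eps=\sqrt{\frac{\Lambda}{\sigma dT}}\le\frac1d .
\]

We first single out the hidden subsample mentioned in the introduction.
It is defined through the accumulated density; see \cite{XFBJK,BRS,B} for
related uses of this quantity. Let
\[
 P_t=\sum_{s\le t}p_s,\qquad \kappa=\frac b\sigma,\qquad
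 w_s=\ind\{P_{s-1}<\kappa\},\qquad
 \mathsf{S}_j=\{x:P_{t_j}(x)\ge\kappa\}.
\]
The subsample consists of the points $X_s$ with $w_s(X_s)=1$, and
$\mathsf{S}_j$ is the region explored before the block~$\TT_j$. At any
fixed~$x$, the sequence $P_t(x)$ is nondecreasing and grows by at
most~$\kappa$ in a block. Hence, pointwise on~$\X$,
\begin{equation}
\label{pointwise}
 \sum_{s\le T}w_sp_s\le2\kappa,\qquad
 \sum_{s\le t_j}w_sp_s\ge\kappa\ind_{\mathsf{S}_j},\qquad
 \sum_{j<J}\sum_{t\in\TT_j}p_t\ind_{\mathsf{S}_j^c}\le2\kappa .
\end{equation}
For $t\in\TT_j$ write $n_t=\int_{\mathsf{S}_j^c}p_t\,d\mu$. Integrating the
first and the last of these inequalities, we get
\begin{equation}
\label{sizes}
 \IE\sum_{s\le T}w_s(X_s)\le2\kappa,\qquad \sum_{t\le T}n_t\le2\kappa .
\end{equation}

Put $A_j(f)=\sum_{s\le t_j}w_s(X_s)f(X_s)$ and
\begin{align*}
 \Delta_j&=\sup_{f\in\D}\Big(\sum_{s\le t_j}\int w_sfp_s\,d\mu
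 -2A_j(f)\Big),\\
 \Delta'_j&=\sup_{f\in\D}\sum_{t\in\TT_j}
 \Big(f(X_t)-2\int fp_t\,d\mu\Big).
\end{align*}
These variables are nonnegative because $0\in\D$. By
Proposition~\ref{p_compare}, each has mean at most $C_5r$. Let
$t\in\TT_j$, and let $f$ belong to the convex hull of~$\D$. The bound
$p_t\le1/\sigma$ and the second inequality in~\eqref{pointwise} give
\begin{equation}
\label{key}
 \int fp_t\,d\mu\le n_t+\frac1\sigma\int_{\mathsf{S}_j}f\,d\mu
 \le n_t+\frac{2A_j(f)+\Delta_j}{b}.
\end{equation}
This holds for all such~$f$ simultaneously.

By~\eqref{hull}, we may take $f=v_t/2$ in~\eqref{key}. Exchanging the
order of summation and using~\eqref{budget}, we have
\[
 \sum_{j<J}\sum_{t\in\TT_j}A_j(v_t)
 \le\frac2\eps\ln(1+\eps T)\sum_{s\le T}w_s(X_s),
\]
and $\ln(1+\eps T)\le\ln(1+T/d)\le\Lambda$. As $v_t$ is
$\F_{t-1}$-measurable, \eqref{sizes} yields
\begin{equation}
\label{est1}
 \IE\sum_{t\le T}v_t(X_t)=\IE\sum_{t\le T}\int v_tp_t\,d\mu
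 \le4\kappa+\frac{8\Lambda}{\sigma\eps}+2C_5Jr .
\end{equation}

Next, a function~$f$ in the definition of~$D_j$ has $A_j(f)=0$.
By~\eqref{key},
$D_j\le2\sum_{t\in\TT_j}n_t+2\Delta_j+\Delta'_j$, and therefore
\begin{equation}
\label{est2}
 \IE\sum_{j<J}D_j\le4\kappa+3C_5Jr .
\end{equation}
Insert \eqref{est1} and~\eqref{est2} in Proposition~\ref{p_path}. Since
$J\le2T/b$ and $r\le2d\Lambda$, we find
\[
 \IE[\Reg]\le c_1\Big(\frac b\sigma+\frac{dT\Lambda}{b}
 +\frac{\Lambda}{\sigma\eps}+\eps dT\Big)
 \le5c_1\sqrt{\frac{dT\Lambda}{\sigma}}.
\]
This proves Theorem~\ref{t_upper}.\qed

\medskip
If $\sigma$ is unknown, run one learner for each of the values $2^{-i}$,
$0\le i\le\lceil\log_2T\rceil$, and combine them by exponential
weights~\cite{CL}. The additional regret is at most a constant times
$\sqrt{T\ln(eT)}\le\sqrt{dT\Lambda}$. A $\sigma$-smooth adversary is
$2^{-i}$-smooth whenever $2^{-i}\le\sigma$, and the bound is trivial for
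$\sigma<1/T$. So only the constant~$C_1$ changes.

\section{Constructions using triangular arrays}
\label{s_adv}
Fix positive integers $K,L,W$ and let $n=2^L$. Divide $\{1,\dots,Kn\}$
into~$K$ consecutive \emph{epochs} of length~$n$. Write $j\prec i$ if
$j<i$ and both lie in the same epoch. Consider independent uniform signs
\[
 \eta_{j,i,m},\qquad j\prec i,\quad 1\le m\le W .
\]
We say that $\eta_{j,i,m}$ belongs to \emph{stage}~$i$. A stage may also
carry finitely many additional independent coins. Let $\G_i$ be generated
by the variables of the stages $1,\dots,i$.

A \emph{scheme} for~$\HH$ consists of $\G_j$-measurable points
$x_{j,m}\in\X$, for $j\le Kn$ and $m\le W$, and a $\G_{Kn}$-measurable
function $h^*\in\HH$. Its \emph{value} is
\[
 \Gamma=\IE\sum_{j\prec i}\sum_{m=1}^W\eta_{j,i,m}h^*(x_{j,m}).
\]

\begin{lem}
\label{l_scheme}
Suppose that $\HH$ has a scheme of value $\Gamma\ge0$, that
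$\sigma(K+1)\le1$, and that $T\ge Kn^2W$. Then
$\RR(\HH,T,\sigma)\ge\Gamma/4$.
\end{lem}

\begin{proof}
Draw all the variables of the scheme in advance, fix a point $x_0\in\X$,
and put
\[
 \mu=\frac{\sigma}{nW}\sum_{j,m}\delta_{x_{j,m}}+(1-\sigma K)\delta_{x_0}.
\]
The adversary devotes $nW$ rounds to each stage $i=1,\dots,Kn$ in turn. In
each round of stage~$i$ it draws, independently and uniformly, one of the
$nW$ pairs $(j,m)$ with~$j$ in the epoch of~$i$. It shows $x_{j,m}$ if
$j<i$, and $x_0$ otherwise. The label is $\eta_{j,i,m}$ if $j<i$ and this
pair is drawn for the first time in the stage. In all other cases it is a
fresh uniform sign. After the last stage the adversary shows~$x_0$ with
fresh signs. Since $1-\sigma K\ge\sigma$, for every realization of the
scheme this adversary is $\sigma$-smooth with base measure~$\mu$.

Now average over the scheme. For a round~$t$ of stage~$i$, condition on
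all the pairs drawn, on~$\G_{i-1}$, and on $Y_1,\dots,Y_{t-1}$. This
determines $X_1,\dots,X_t$, and leaves~$Y_t$ uniform. Hence
$\IE[Y_tu_t]=0$ for every learner; the same clearly holds after the last
stage. The draws are independent of the scheme, and a given pair appears
in a given stage of its epoch with probability
$1-(1-\frac1{nW})^{nW}\ge\frac12$. The fresh signs contribute zero on
average, so $\IE\sum_tY_th^*(X_t)\ge\Gamma/2$. Thus every learner has
expected regret at least $\Gamma/4$ for some realization of the scheme.
\end{proof}

In both applications $\sigma\le\frac12$, and we take
\begin{equation}
\label{epochs}
 K=\Big\lfloor\frac1{2\sigma}\Big\rfloor,\quad\text{so that}\quad
 \frac1{4\sigma}\le K\le\frac1{2\sigma},\qquad\sigma(K+1)\le1 .
\end{equation}
For $1\le k\le L$, cut each epoch into consecutive intervals of
length~$2^k$, called the \emph{nodes of level}~$k$. The nodes strictly
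containing a node~$I$ are its \emph{ancestors}. Denote by $I^-$ and $I^+$
the left and right halves of~$I$. For each pair $j\prec i$ there is
exactly one node~$I$ with $j\in I^-$ and $i\in I^+$, and we say that the
signs $\eta_{j,i,m}$ are \emph{attached} to~$I$. We also recall that a
sum~$\Sigma_N$ of~$N$ independent uniform signs satisfies
\begin{equation}
\label{khin}
 \IE|y+\Sigma_N|\ge\IE|\Sigma_N|\ge\sqrt{N/3}\qquad
 \text{for all }y\in\mathbb{R},
\end{equation}
by symmetry, H\"older's inequality and $\IE\Sigma_N^4\le3N^2$.

\section{Proof of Theorem~\ref{t_lower}}
\label{s_lower}
The main step is the following

\begin{prop}
\label{p_contest}
If $W\ge12L$, there is a class on a finite set, of VC dimension at most
$L+1$, that has a scheme of value at least $KLn\sqrt{W/48}$.
\end{prop}

\begin{proof}
Choose vectors $\psi(\alpha)\in\{-1,1\}^W$, $\alpha\in\{0,1\}^L$, any two
of which differ in at least $W/4$ coordinates. They exist because, by
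Hoeffding's inequality, independent uniform vectors fail with probability
at most $4^Le^{-W/8}<1$.

A \emph{configuration}~$\omega$ assigns a bit~$\omega_I$ to each node. Let
$\omega(j)\in\{0,1\}^L$ list the bits of the nodes containing~$j$, by
increasing level. Define
\[
 S_I(\omega)=\sum_{j\in I^-}\sum_{i\in I^+}\sum_{m=1}^W
 \eta_{j,i,m}\psi_m(\omega(j)),\qquad
 V_I(\omega)=\sum_{\text{nodes }I'\subset I}S_{I'}(\omega),
\]
where $I'=I$ is included. These quantities depend on~$\omega$ only through
the bits of the nodes contained in~$I$ and of the ancestors of~$I$.

\emph{The contests.} For a node~$I$ of level~$k$ and a list
$\beta\in\{0,1\}^{L-k}$ of bits for its ancestors, we define a winning bit
$\chi_I(\beta)$ by induction on~$k$. Give the ancestors the bits~$\beta$,
and give~$I$ a bit~$a$. Fill in the nodes strictly inside~$I$ from the top
down, each receiving its winning bit given the bits of its ancestors.
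Denote the resulting values of $S_I$ and~$V_I$ by $S_I(a,\beta)$ and
$V_I(a,\beta)$. Put $\bar V_I(\beta)=\max_aV_I(a,\beta)$, and let
$\chi_I(\beta)$ be the smallest maximizer. The functions $\chi_I$ and
$\bar V_I$ depend only on the signs $\eta_{j,i,m}$ with $j,i\in I$. With
$\bar V=0$ on intervals of length one, we have
\[
 V_I(a,\beta)=\bar V_{I^-}(a,\beta)+\bar V_{I^+}(a,\beta)+S_I(a,\beta).
\]

Condition on the signs attached to the nodes strictly inside~$I$. This
fixes the first two terms on the right and the coefficients of the third,
which is centred. For every $j\in I^-$ the lists $\omega(j)$ obtained with
$a=0$ and $a=1$ are different. So $\frac12(V_I(0,\beta)-V_I(1,\beta))$ is a
constant plus a sum of at least $4^{k-1}W/4$ independent uniform signs.
From $\max\{y,y'\}=\frac12(y+y')+\frac12|y-y'|$ and~\eqref{khin} we get
\[
 \IE\bar V_I(\beta)\ge\frac12\sum_{a=0}^1
 \big(\IE\bar V_{I^-}(a,\beta)+\IE\bar V_{I^+}(a,\beta)\big)
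 +2^k\sqrt{W/48}.
\]
By induction, for every node~$I$ of level~$k$ and every~$\beta$,
\begin{equation}
\label{gain}
 \IE\bar V_I(\beta)\ge k2^k\sqrt{W/48}.
\end{equation}

\emph{The class.} Let $\eta^j$ be the list of the signs of the stages
$1,\dots,j$. Let $\X$ consist of the triples $(j,m,\tau)$, where
$j\le Kn$, $m\le W$, and $\tau$ is a possible value of~$\eta^j$. Such
a~$\tau$ determines~$\chi_I$ for all nodes $I\subset[1,j]$. Call~$\omega$
\emph{compatible} with $(j,\tau)$ if, for each of these nodes, $\omega_I$
is the winning bit given the bits of~$\omega$ at the ancestors of~$I$. The
class consists of the functions
\[
 h_\omega(j,m,\tau)=
 \begin{cases}
 \psi_m(\omega(j)),&\text{if $\omega$ is compatible with }(j,\tau),\\
 -1,&\text{otherwise,}
 \end{cases}
\]
one for each configuration. Neither $\X$ nor the class is random.

Suppose that a set of~$s$ points is shattered, and let $(j,m,\tau)$ be one
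of them with the largest first coordinate. The trace of~$h_\omega$ on the
set depends only on the bits of the nodes that meet $[1,j]$. Each such
node either contains~$j$ or is contained in $[1,j]$, and its ancestors
also meet $[1,j]$. If $h_\omega(j,m,\tau)=1$, then $\omega$ is compatible
with $(j,\tau)$. Working from the top down, we see that all these bits are
then determined by $\omega(j)$. So at most $2^L$ traces take the value~$1$
at $(j,m,\tau)$. Shattering requires $2^{s-1}$ of them, and hence
$s\le L+1$.

\emph{The scheme.} Put $x_{j,m}=(j,m,\eta^j)$. Let $\omega^*$ be obtained
by giving every node its winning bit, from the top down, and let
$h^*=h_{\omega^*}$. Since $\omega^*$ is compatible with every
$(j,\eta^j)$, we have $h^*(x_{j,m})=\psi_m(\omega^*(j))$. The value of the
scheme is therefore the sum of $\IE\bar V_I$ over the~$K$ nodes of
level~$L$, and~\eqref{gain} completes the proof.
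\end{proof}

To deduce Theorem~\ref{t_lower}, let $\rho=\sigma T/d\ge24$, take $K$ as
in~\eqref{epochs}, and set
\[
 L=\min\big\{d-1,\lfloor\log_4(\rho/6)\rfloor\big\}\ge1,\qquad
 q=\Big\lfloor\frac d{L+1}\Big\rfloor,\qquad
 W=\Big\lfloor\frac{T}{Kn^2q}\Big\rfloor .
\]
Then $d/(4L)\le q\le d/L$ and $n^2\le\rho/6$. It follows that
$T/(Kn^2q)\ge12d/q\ge12L$, so that $W\ge12L$ and $W\ge T/(2Kn^2q)$.

Take $q$ disjoint copies of the set in Proposition~\ref{p_contest}. Let
$\HH$ consist of the functions whose restriction to each copy lies in the
class constructed there. Its VC dimension is at most $q(L+1)\le d$.
Independent schemes on the~$q$ copies together form a scheme for~$\HH$,
with $qW$ in place of~$W$, whose value is
\[
 \Gamma\ge qKLn\sqrt{\frac W{48}}\ge L\sqrt{\frac{qKT}{96}}
 \ge\sqrt{\frac{dLT}{1536\,\sigma}} .
\]
As $T\ge Kn^2qW$, Lemma~\ref{l_scheme} applies. Since
$L\ge c_1\min\{d,\ln\rho\}$, Theorem~\ref{t_lower} follows.\qed

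\medskip
The population of compatible configurations, which repeatedly splits and
is pruned, is reminiscent of the branching experts of~\cite{GCGM}.

\section{Proof of Theorem~\ref{t_thr}}
\label{s_thr}
With thresholds we cannot keep many balanced contests open. Instead, we
discard a node on the rare occasions when its signs are very unfavourable.
Take $K$ as in~\eqref{epochs}, and
\[
 W=1,\qquad L=\lfloor\log_4(\sigma T)\rfloor\ge2,\qquad
 \lambda=\lceil\log_2L\rceil,\qquad p=2^{-\lambda}.
\]
We omit the index~$m$. Note that $Kn^2\le T$, that
$\frac1{2L}\le p\le\frac1L$, and that $(1-p)^L\ge\frac14$.

\emph{Marking the nodes.} We proceed by increasing level. For a node~$I$,
let $\mathsf{A}_I$ be the set of $j\in I^-$ that lie in no marked node
contained in~$I^-$, and put
\[
 S_I=\sum_{j\in\mathsf{A}_I}\sum_{i\in I^+}\eta_{j,i}.
\]
Nodes of level $k\le L/2$ are never marked. If $k>L/2$, then
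$2^{k-1}\ge\lambda$, so we can fix a partition of~$I^+$ into~$\lambda$
parts of size at least $2^{k-2}/\lambda$. It splits $S_I$ into~$\lambda$
partial sums. We mark~$I$ if all of them are negative, the sign of a zero
sum being decided by a fair coin belonging to stage $\max I$.

Given the signs and coins attached to the levels below~$k$, the signs of
the partial sums are uniform, independent of each other, and independent
of the absolute values. Thus $I$ is marked with conditional probability
exactly~$p$. Moreover, $\IE S_I=0$, and~\eqref{khin} gives
\[
 \IE\big[S_I\ind\{I\text{ unmarked}\}\big]
 =-\IE\big[S_I\ind\{I\text{ marked}\}\big]
 \ge p\lambda\,\IE\sqrt{\frac{2^{k-2}|\mathsf{A}_I|}{3\lambda}} .
\]
Each $j\in I^-$ belongs to~$\mathsf{A}_I$ with probability at least
$(1-p)^L\ge\frac14$, and $|\mathsf{A}_I|\le2^{k-1}$. So
$\IE\sqrt{|\mathsf{A}_I|}\ge\frac14\sqrt{2^{k-1}}$, and
\begin{equation}
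\label{gain2}
 \IE\big[S_I\ind\{I\text{ unmarked}\}\big]\ge\frac{p\,2^k\sqrt\lambda}{20}
 \qquad\text{for }k>L/2 .
\end{equation}
For $k\le L/2$ this expectation is zero.

\emph{The scheme.} Let $\mathsf{Q}_j$ be the set of indices in $[1,j]$ that
lie in no marked node contained in $[1,j]$. It is $\G_j$-measurable. We
place rational points $x_j\in(0,1)$ one at a time, maintaining the
following property: the points $x_i$, $i\in\mathsf{Q}_j$, increase
with~$i$, and lie to the left of all the points $x_i$ with
$i\in[1,j]\setminus\mathsf{Q}_j$. Put $x_{j+1}$ at the midpoint of the gap
between these two groups, using $0$ or~$1$ as an endpoint if a group is
empty. The set $\mathsf{Q}_{j+1}$ is obtained from
$\mathsf{Q}_j\cup\{j+1\}$ by removing the marked nodes that end at $j+1$.
This removes a final segment, so the property is preserved.

Let $h^*$ be the threshold at the midpoint of the final gap. Then
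$h^*(x_j)=2\cdot\ind\{j\in\mathsf{Q}_{Kn}\}-1$. An index $j\in I^-$ belongs
to $\mathsf{Q}_{Kn}$ exactly when $j\in\mathsf{A}_I$ and neither $I$ nor
any of its ancestors is marked. Hence
\[
 \Gamma=2\sum_I\IE\big[S_I\ind\{I\text{ and its ancestors are
 unmarked}\}\big].
\]
Integrating out the ancestors from the top down produces a deterministic
factor, which is at least $(1-p)^L\ge\frac14$. There are $Kn2^{-k}$ nodes
of level~$k$, and at least $L/2$ levels with $k>L/2$. By~\eqref{gain2},
\[
 \Gamma\ge2\cdot\frac14\cdot\frac L2\cdot\frac{Knp\sqrt\lambda}{20}
 \ge\frac{Kn\sqrt\lambda}{160}.
\]
Finally, $Kn\ge\frac18\sqrt{T/\sigma}$ and
$\lambda\ge c_1\ln\ln(\sigma T)$, so Lemma~\ref{l_scheme} gives
Theorem~\ref{t_thr}.\qed

\section{Proof of Theorem~\ref{t_real}}
\label{s_real}
For a finite set $U\subset\X$, the \emph{one-inclusion graph} has as
vertices the traces of~$\HH$ on~$U$. Two traces are joined by an edge
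\emph{in direction}~$x$ if they differ exactly at~$x$. Haussler,
Littlestone and Warmuth~\cite{HLW} proved that this graph can be oriented
so that all out-degrees are at most~$d$. Fix such an orientation for each
\emph{unordered} set~$U$. To do so measurably, sort~$U$ by a Borel linear
order of~$\X$ and take the first admissible orientation.

Our learner is conservative, in the sense of~\cite{L88}: it stores only
the labelled points on which it has erred. On receiving~$x$, it forms the
set~$U$ consisting of~$x$ and the stored points, and considers the traces
on~$U$ that agree with the stored labels. By realizability there are one
or two of them. If there is one, the learner predicts its value at~$x$. If
there are two, they form an edge in direction~$x$, and the learner
predicts the value at~$x$ of its head.

Call a sequence $(x_1,y_1),\dots,(x_n,y_n)$ \emph{bad} if the points are
distinct and, for each $k\le n$, the labelling of $\{x_1,\dots,x_k\}$ is
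the tail of an edge in direction~$x_k$. Against a realizable adversary,
the first~$n$ mistakes form a bad sequence.

Fix a labelled set of~$n$ points. In a bad ordering of it, the last point
must be the direction of an outgoing edge, so there are at most~$d$
choices for it. Removing it and continuing, we find at most $d^n$ bad
orderings. Let $\mathsf{B}_n\subset\X^n$ be the set of sequences that are
bad for at least one of their $2^n$ labellings. Of the $n!$ permutations
of any given sequence, at most $(2d)^n$ belong to~$\mathsf{B}_n$. By
symmetry,
\[
 \mu^{\otimes n}(\mathsf{B}_n)\le\frac{(2d)^n}{n!}.
\]

We conclude with a first moment bound, as for longest increasing
subsequences~\cite{Ham}. For fixed times $s_1<\dots<s_n$, successive
conditioning shows that the law of $(X_{s_1},\dots,X_{s_n})$ is at most
$\sigma^{-n}\mu^{\otimes n}$. Therefore
\[
 \IP[M\ge n]\le\binom Tn\sigma^{-n}\frac{(2d)^n}{n!}
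 \le\frac{(2dT/\sigma)^n}{(n!)^2}
 \le\Big(\frac{2e^2dT}{\sigma n^2}\Big)^n .
\]
The last expression is at most $2^{-n}$ for $n\ge2e\sqrt{dT/\sigma}$.
Summing over~$n$ gives the bound on $\IE[M]$, and proves
Theorem~\ref{t_real}.\qed

\end{document}
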